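\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\crn}{{\rm cr}}
\newcommand{\eg}{{\rm eg}}
\newcommand{\area}{{\rm area}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Solution of a problem by DeVos, Mohar and \v{S}\'amal on the
crossing number of disconnected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a surface, and let $G_1,G_2$ be two disjoint graphs.
DeVos, Mohar and \v{S}\'amal asked whether their union always has an
optimal drawing on $\Sigma$ in which $G_1$ does not cross $G_2$. We show
that the answer is no on every surface of sufficiently large Euler genus
$\gamma$. Keeping the graphs apart can multiply the number of crossings
by a factor of order $\log^2\gamma$. We also show that the answer is yes
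on the torus.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $\Sigma$ be a closed connected surface. The
\emph{crossing number} $\crn_\Sigma(G)$ is the least number of crossings
among the drawings of $G$ on $\Sigma$, and a drawing that attains it is
\emph{optimal}. For the sphere we write $\crn(G)$. See \cite{Schaefer}
for a survey.

On the sphere, the crossing number of a disjoint union $G_1\sqcup G_2$
is $\crn(G_1)+\crn(G_2)$. On other surfaces the two graphs compete for
the handles and crosscaps. In 1962, Battle, Harary, Kodama and Youngs
\cite{BHKY} proved that the genus is additive, so an embedding can do no
better than to divide the handles between the components. DeVos, Mohar
and \v{S}\'amal \cite{DMS} asked whether the same is true of drawings.

\medskip
\noindent\textbf{Problem.} \emph{Let $G_1,G_2$ be connected graphs and
let $\Sigma$ be a surface. Does $G_1\sqcup G_2$ have an optimal drawing
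on $\Sigma$ in which no edge of $G_1$ crosses an edge of $G_2$?}
\medskip

The earlier results point to a positive answer. It holds for the
projective plane \cite{DMS}, and Beaudou, Gerbaud, Grappe and Palesi
\cite{BGGP} proved it for the Klein bottle. Cabello, Mohar and
\v{S}\'amal \cite{CMS} reduced the case of the torus to a question in
the geometry of numbers and solved a special case. As far as we know,
the problem has remained open for the torus and for every surface of
Euler genus at least $3$.

We answer it using the doubling construction in the disproof by Yang,
Wang, Wang and Zhou \cite{YWWZ} of the Erd\H{o}s--Guy conjecture on
hypercubes (see also \cite{FFSV}). There each edge of a drawing is
replaced by a bunch of parallel edges. The old crossings are multiplied,
and the only other cost is a small mesh at each vertex. If one starts
from an embedding, there are no crossings to multiply. Two copies of a
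graph of bounded degree can therefore use the same handles at linear
cost. We show that dividing the handles can be much more expensive.

\begin{theorem}\label{main}
There are constants $c>0$ and $\gamma_0$ with the following property.
For every surface $\Sigma$ of Euler genus $\gamma\geq\gamma_0$,
orientable or not, there is a connected simple graph $G$ with $2\gamma$
vertices and maximum degree $3$ such that

{\rm (i)} $\crn_\Sigma(G\sqcup G)\leq 5\gamma$;

{\rm (ii)} every drawing of $G\sqcup G$ on $\Sigma$ in which the two
copies cross each other at most $\gamma/2$ times has at least
$c\gamma\log^2\gamma>5\gamma$ crossings.
\end{theorem}

Thus the two copies cross more than $\gamma/2$ times in every optimal
drawing. Our second theorem settles the case of the torus $\T$.

\begin{theorem}\label{torus}
For all graphs $G_1$ and $G_2$,
$$\crn_\T(G_1\sqcup G_2)=
\min\{\crn_\T(G_1)+\crn(G_2),\ \crn(G_1)+\crn_\T(G_2)\}.$$
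In particular, $G_1$ and $G_2$ are disjoint in some optimal drawing on
$\T$.
\end{theorem}

The lower bound in Theorem \ref{main} comes from counting. It is close
in spirit to the count of curve types by Aougab and Souto \cite{AS}. A
squared logarithm also appears in the lower bound of Hubard, de Mesmay
and Parlier \cite{HMP} for dense graphs. Neither result is used here. In
the last section we observe that the order $\gamma\log^2\gamma$ is exact
for our graphs.

\section{Notation}

Graphs may have loops and multiple edges unless they are called simple.
A drawing has finitely many crossings, all of them transversal double
points, and no edge passes through a vertex. For a drawing $D$, let
$\nu(D)$ be its number of crossings, and let $P(D)$ be the graph
obtained by placing a new vertex at each crossing. For a vertex set $A$,
let $\partial(A)$ be the set of edges with exactly one end in $A$.
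Logarithms are natural, and all constants in $O(\cdot)$ are absolute.

The \emph{Euler genus} of $\Sigma$ is $2-\chi(\Sigma)$. Let $\eg(G)$ be
the least Euler genus of a surface in which $G$ embeds. We use the
following known facts.

\begin{itemize}
\item[(F1)] (See \cite{MT}.) The parameter $\eg$ does not increase under
taking minors. Both $\eg$ and the orientable genus are additive over
components. A connected graph $G$ has a cellular embedding of Euler
genus $\eg(G)$. A simple graph $G$ with $v$ vertices has at most
$3v+3\eg(G)$ edges, and at most $2v+2\eg(G)$ edges if it is bipartite.

\item[(F2)] (Djidjev and Venkatesan \cite{DV}.) A graph $G$ with $N$
vertices and $\eg(G)\leq k$ can be made planar by deleting
$O(\sqrt{kN})$ vertices.

\item[(F3)] (Lipton and Tarjan \cite{LT1}.) Suppose that $w$ of the $N$
vertices of a planar graph are marked. Then the vertex set has a
partition $A_1,A_2,S$ such that $|S|\leq\sqrt{8N}$, no edge joins $A_1$
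to $A_2$, and each $A_i$ contains at most $2w/3$ marked vertices.

\item[(F4)] (Lipton and Tarjan \cite{LT2}.) For $r\geq1$, one can delete
$O(N/\sqrt r)$ vertices from a planar graph with $N$ vertices so that
every remaining component has at most $r$ vertices.
\end{itemize}

For a permutation $\pi$ of $\{1,\ldots,n\}$, let $G_\pi$ consist of two
disjoint paths $u_1\cdots u_n$ and $v_1\cdots v_n$ together with the $n$
edges $u_iv_{\pi(i)}$. This is a connected simple graph with $2n$
vertices, $3n-2$ edges and maximum degree at most $3$.

\section{Proof of Theorem \ref{main}}

We take $n=\gamma$ and $G=G_\pi$ for a suitable $\pi$. Subsection 3.1
constructs a drawing of $G_\pi\sqcup G_\pi$ for every $\pi$. Subsection
3.2 contracts a drawing of $G_\pi$ to a graph of size $O(n)$. Subsection
3.3 counts the contracted graphs and obtains the lower bound.

\subsection{Construction of the drawing of $G_\pi\sqcup G_\pi$}

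\begin{lemma}\label{double}
If $\Sigma$ has Euler genus $n$, then
$\crn_\Sigma(G_\pi\sqcup G_\pi)\leq5n$ for every $\pi$.
\end{lemma}

\begin{proof}
Any rotation system embeds $G_\pi$ cellularly in an orientable surface
$S$ with
$$\chi(S)\geq 2n-(3n-2)+1=3-n.$$
So $S$ has Euler genus at most $n-1$, and $\Sigma$ arises from $S$ by
adding handles or crosscaps. Hence $G_\pi$ embeds in $\Sigma$.

Take a small disc around each vertex and a thin strip along each edge.
In the disc of a vertex $u$ of degree $3$, put its copy $u'$ in the
corner between two of the edges. The copies of these two edges run
beside them without crossings. The copy of the third edge crosses one of
the first two edges near $u$, and then runs beside the third. At a
vertex of smaller degree no crossing is needed.

The two copies of each edge now leave every disc side by side. Continue
them as a bunch through the strip, with one crossing if their orders at
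the two ends disagree. The total is at most $2n+(3n-2)$ crossings.
\end{proof}

\subsection{Contraction of a drawing with few crossings}

The first two steps of the next proof follow Frederickson's construction
of divisions of planar graphs \cite{Fred}.

\begin{lemma}\label{parts}
Let $n,s$ be positive integers. Let $P$ be a connected graph with at
most $ns^2$ vertices, maximum degree at most $4$ and $\eg(P)\leq n$. Let
$U$ be a set of $2n$ vertices of $P$. Then $V(P)$ has a partition into
$O(n)$ parts such that

{\rm (a)} every part induces a connected subgraph;

{\rm (b)} every vertex of $U$ is a part by itself;

{\rm (c)} every part $A$ satisfies $|\partial(A)|\leq576s$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By (F2) and (F4), there is a set $W_0\supseteq U$ of
$O(ns)$ vertices such that every component of $P-W_0$ is planar and has
at most $s^2$ vertices.

\medskip
\noindent\textbf{Step 2.} We maintain a set $W$ and a division of
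$V(P)\setminus W$ into \emph{pieces}, with no edge between different
pieces. At first $W=W_0$ and the pieces are the components of $P-W_0$.
For a piece $A$, let $w(A)$ be the number of its vertices that have a
neighbor in $W$.

If $w(A)>72s$, mark these vertices and apply (F3) to $A$. Move $S$ into
$W$, and replace $A$ by $A_1$ and $A_2$. Since $|S|\leq3s$ and degrees
are at most $4$,
$$w(A_1)+w(A_2)\leq w(A)+12s,\qquad w(A_i)\leq\tfrac23w(A)+12s.$$
Put $\varphi(A)=\max\{0,w(A)-24s\}$. If both $\varphi(A_i)$ are
positive, the first inequality gives
$$\varphi(A_1)+\varphi(A_2)\leq w(A)-36s=\varphi(A)-12s.$$
Otherwise the second inequality gives the same bound, because
$\frac23w(A)-12s\leq w(A)-36s$. The other pieces are unaffected.

The sum of $\varphi$ over all pieces is initially at most $4|W_0|$. So
the process stops after at most $|W_0|/(3s)$ rounds, and then
$|W|\leq2|W_0|$. The single vertices of $W$ and the components of $P-W$
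form a partition $\mathcal P_0$. It satisfies (a) and (b), and
$|\partial(A)|\leq288s$ for each part $A$. The number $b$ of edges
between different parts is at most $4|W|=O(ns)$.

\medskip
\noindent\textbf{Step 3.} Among the partitions that satisfy (a)--(c) and
whose parts are unions of parts of $\mathcal P_0$, choose one with the
fewest parts. Call a part $A$ \emph{fixed} if it is a vertex of $U$, or
is adjacent to a vertex of $U$, or has $|\partial(A)|>288s$. Call the
other parts \emph{free}. The number $p$ of fixed parts satisfies
$$p\leq 2n+8n+\frac{2b}{288s}=O(n).$$

Two adjacent free parts could be merged, so every neighbor of a free
part is fixed. Suppose a free part $A$ has at most two neighboring
parts. As $P$ is connected, some neighbor $B$ receives at least half of
the edges of $\partial(A)$. Then $|\partial(A\cup B)|\leq|\partial(B)|$,
and $B$ is not a vertex of $U$. So $A$ and $B$ could be merged, a
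contradiction.

Thus each of the $q$ free parts has at least three fixed neighbors. The
simple bipartite graph of these adjacencies is a minor of $P$. By (F1),
$3q\leq2(p+q)+2n$, and therefore $q=O(n)$.
\end{proof}

\subsection{Calculation of the lower bound}

An estimate of the following kind is known; see McDiarmid and Saller
\cite{MS}. We include the short argument.

\begin{lemma}\label{count}
Let $M\geq1$ be an integer and let $k\geq1$. Up to isomorphism, there
are at most $2^{10M}k^k$ connected graphs $Q$ with at most $M$ edges and
$\eg(Q)\leq k$.
\end{lemma}

\begin{proof}
Take a cellular embedding of $Q$ of Euler genus $j\leq k$. While there
is more than one face, delete an edge between two different faces. What
remains is a connected spanning subgraph $Q'$ whose only face is a disc.
By Euler's formula, $Q'$ consists of a spanning tree and $j$ further
edges. In particular $j\leq M$.

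Walk around the tree and write a word in three letters, which stand for
going down a tree edge, going up a tree edge, and passing an end of a
further edge. This word determines $Q'$ and its embedding once we also
give the pairing of the $2j$ ends and say which further edges are
twisted. For a given word there are at most $(2j)^j2^j\leq4^Mk^k$ such
choices.

The deleted edges are non-crossing chords of the face of $Q'$. Walk
around this face from the same starting point and write a second word.
Its three letters stand for a side of an edge of $Q'$, the first end of
a chord, and the second end of a chord. This word determines the chords.
Each word has length at most $2M$, so there are at most $4^{2M}$
possibilities for each.
\end{proof}

\begin{lemma}\label{hard}
There is a constant $c>0$ such that all but $o(n!)$ permutations $\pi$
have the following property. Every drawing $D$ of $G_\pi$, on any
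surface, with $\eg(P(D))\leq3n/4$ satisfies $\nu(D)\geq cn\log^2n$.
\end{lemma}

\begin{proof}
Let $n$ be large and let $s\geq2$ be an integer. Call $\pi$ \emph{cheap}
if $G_\pi$ has a drawing $D$ with $\eg(P(D))\leq3n/4$ and
$\nu(D)\leq n(s^2-2)$. We bound the number of cheap permutations by
encoding them.

Given such $\pi$ and $D$, apply Lemma \ref{parts} to $P=P(D)$ and
$U=V(G_\pi)$. Contract each part to a vertex, and discard loops and
repeated edges. The result is a connected simple minor $Q$ of $P$ with
$O(n)$ vertices. By (F1), $\eg(Q)\leq3n/4$ and $|E(Q)|=O(n)$. We
identify $Q$ with a fixed representative of its isomorphism class. By
(b), we may regard $U$ as a subset of $V(Q)$.

Traverse the drawing in the following order: first the path
$u_1\cdots u_n$, then the path $v_1\cdots v_n$, and then, for
$i=1,\ldots,n$, the edge from $u_i$ to $v_{\pi(i)}$. These $n+2$ walks
use every edge of $P$ exactly once. For each part $A$, let $L_A$ list,
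in order of time, the parts entered at the successive departures from
$A$. By (c), $L_A$ has at most $576s$ entries. The \emph{code} of $\pi$
consists of

\medskip
(1) the graph $Q$;

(2) the subset $U$ of $V(Q)$, and its two elements $u_1$ and $v_1$;

(3) the lists $L_A$ for $A\in V(Q)$.
\medskip

The code determines $\pi$. Start at $u_1$, and from each vertex $A$ of
$Q$ move to the first unused entry of $L_A$. This reproduces the image
of the first walk in $Q$. The elements of $U$ that we meet are
$u_1,\ldots,u_n$ in this order, and we stop at the $n$-th. Next start at
$v_1$ and recover $v_1,\ldots,v_n$ in the same way. Finally, for
$i=1,\ldots,n$, start at $u_i$ and move until the next element of $U$ is
reached. That element is $v_{\pi(i)}$.

By Lemma \ref{count}, there are at most $e^{O(n)}n^{3n/4}$ choices for
(1). There are $e^{O(n)}$ choices for (2). Each entry of $L_A$ is a
neighbor of $A$, so the number of choices for (3) is at most
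$$\prod_{A\in V(Q)}(1+\deg_QA)^{576s}
\leq\exp\big(1152\,s\,|E(Q)|\big)=e^{O(sn)}.$$
Hence at most $e^{Ksn}n^{3n/4}$ permutations are cheap, where $K$ is an
absolute constant.

Take $s=\lfloor(\log n)/(8K)\rfloor$. Then at most $n^{7n/8}=o(n!)$
permutations are cheap. Moreover $n(s^2-2)\geq cn\log^2n$ for
$c=1/(100K^2)$ and large $n$.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Let $n=\gamma$ be
large enough that $c\log^2n>5$ and that some $\pi$ has the property in
Lemma \ref{hard}. Put $G=G_\pi$. Lemma \ref{double} gives (i).

For (ii), let $D_1,D_2$ be the drawings of the two copies, and suppose
that they cross each other at most $n/2$ times. Remove each of these
mutual crossings by inserting a crosscap there. This embeds
$P(D_1)\sqcup P(D_2)$ in a surface of Euler genus at most $3n/2$. By
(F1),
$$\eg(P(D_1))+\eg(P(D_2))\leq\frac{3n}{2}.$$
So $\eg(P(D_i))\leq3n/4$ for some $i$, and Lemma \ref{hard} gives
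$\nu(D_i)\geq cn\log^2n$. \qed

\section{Proof of Theorem \ref{torus}}

As in \cite{CMS}, we pass to the geometry of numbers. We attach a convex
polygon to each graph embedded in $\T=\mathbb R^2/\mathbb Z^2$. Its area
bounds the planar crossing number from above. The mixed area of two such
polygons bounds the number of mutual crossings from below.

Free homotopy classes of closed curves on $\T$ are identified with
$\mathbb Z^2$. Two curves in general position with classes $a$ and $b$
meet at least $|\det(a,b)|$ times. For a graph $P$ embedded in $\T$ and
$x\in\mathbb Z^2$, let $\ell_P(x)$ be the least number of intersections
with $P$ of a closed curve of class $x$ that avoids the vertices. We
need four more known results.

\begin{itemize}
\item[(F5)] (de Graaf and Schrijver \cite{GS}, in the case of the
torus.) The edges of an Eulerian graph $H$ embedded in $\T$ can be
decomposed into closed walks whose classes $a_1,\ldots,a_p$ satisfy
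$\ell_H(x)=\sum_i|\det(a_i,x)|$ for all $x\in\mathbb Z^2$.

\item[(F6)] (Minkowski's second theorem; see \cite{Gruber}.) If a norm
on $\mathbb R^2$ has unit ball $B$ and successive minima
$\lambda_1,\lambda_2$ on $\mathbb Z^2$, then
$\lambda_1\lambda_2\,\area(B)\leq4$.

\item[(F7)] (Mahler \cite{Mahler}.) This ball and its polar satisfy
$\area(B)\,\area(B^\circ)\geq8$.

\item[(F8)] (The Brunn--Minkowski inequality; see \cite{Gruber}.)
Nonempty compact convex sets $Z_1,Z_2\subset\mathbb R^2$ satisfy
$\sqrt{\area(Z_1+Z_2)}\geq\sqrt{\area(Z_1)}+\sqrt{\area(Z_2)}$.
\end{itemize}

\subsection{Construction of a drawing in the plane}

Let $P$ be a connected graph embedded in $\T$, and write $\ell=\ell_P$.
Replace every edge by a bunch of two parallel edges. The resulting graph
$P^{(2)}$ is Eulerian, and $\ell_{P^{(2)}}=2\ell$. Let $a_1,\ldots,a_p$
be given by (F5) for $P^{(2)}$, and form the Minkowski sum of segments
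$$Z(P)=\sum_{i=1}^p\Big[-\frac{a_i}{2},\frac{a_i}{2}\Big].$$
The area formula for a sum of segments, together with (F5), gives
\begin{equation}\label{zonogon}
\area(Z(P))=\sum_{i<j}|\det(a_i,a_j)|,\qquad
\ell(x)=\max_{z\in Z(P)}\det(z,x).
\end{equation}
The second formula extends $\ell$ to a seminorm on $\mathbb R^2$.

The drawing in the next proof is the usual one obtained by cutting along
two curves; compare \cite{HC}.

\begin{lemma}\label{plane}
$\crn(P)\leq\frac12\area(Z(P))$.
\end{lemma}

\begin{proof}
First, every primitive class $\alpha$ contains a \emph{simple} closed
curve that meets $P$ only $\ell(\alpha)$ times. To see this, take an
optimal curve in general position and smooth its self-crossings
according to its orientation. We get disjoint simple closed curves whose
classes sum to $\alpha$. The noncontractible ones have the same
primitive class up to sign, and so this class is $\pm\alpha$.

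If $\area(Z(P))=0$, then $\ell(\alpha)=0$ for some primitive $\alpha$.
In that case $P$ lies in an annulus and is planar. So assume that
$\area(Z(P))>0$. Then $\ell$ is a norm, and the polar of its unit ball
is $Z(P)$ turned through a right angle.

Let $\alpha$ be a shortest nonzero lattice vector, and let $\beta$ be a
shortest lattice vector with $\det(\alpha,\beta)=\pm1$. These realize
the successive minima. Indeed, let $y\in\mathbb Z^2$ satisfy
$\det(\alpha,y)=q$ with $|q|\geq2$. For some $t$ with $|t|\leq1/2$, the
vector $y/q+t\alpha$ lies in $\mathbb Z^2$, and its determinant with
$\alpha$ is $1$. Hence
$\ell(\beta)\leq\ell(y)/2+\ell(\alpha)/2\leq\ell(y)$. By (F6) and (F7),
\begin{equation}\label{stretch}
\ell(\alpha)\ell(\beta)\leq\tfrac12\area(Z(P)).
\end{equation}

Let $C_1$ be a simple curve of class $\alpha$ that meets $P$ exactly
$\ell(\alpha)$ times. Since $\ell(k\alpha)=|k|\ell(\alpha)$, a path
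running in one direction along $C_1$ has the fewest intersections with
$P$ among the homotopic paths with the same ends. Among the curves of
class $\beta$ in general position that meet $P$ exactly $\ell(\beta)$
times, choose $C_2$ with the fewest crossings with $C_1$.

Suppose there is more than one such crossing. Their signs sum to $\pm1$,
so two crossings that are consecutive on $C_2$ have opposite signs. The
arc of $C_2$ between them leaves $C_1$ and returns on the same side. It
is therefore homotopic to a path along $C_1$. Replace it by that path,
pushed slightly to the other side of $C_1$. This removes two crossings
with $C_1$ and does not increase the number of intersections with $P$, a
contradiction.

So $C_2$ crosses $C_1$ once. By deleting loops of $C_2$ in the annulus
$\T\setminus C_1$, we may assume that $C_2$ is simple. Cut $\T$ along
$C_1\cup C_2$ and place the resulting square in the plane. Rejoin the
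cut edges outside the square, using one bunch of parallel arcs for each
pair of opposite sides. The two bunches cross each other once, which
gives at most $\ell(\alpha)\ell(\beta)$ crossings. The lemma follows
from \eqref{stretch}.
\end{proof}

\subsection{Calculation of the number of mutual crossings}

\begin{lemma}\label{mutual}
Let $P_1,P_2$ be graphs, each embedded in $\T$, that together form a
drawing with $y$ crossings. Then $\min\{\crn(P_1),\crn(P_2)\}\leq y$.
\end{lemma}

\begin{proof}
We may assume that neither graph is planar. By the additivity of the
genus, each has exactly one nonplanar component. Deleting the other
components, we may assume that both graphs are connected.

Let $(a_i)$ and $(b_j)$ be the classes of the closed walks that define
$Z_1=Z(P_1)$ and $Z_2=Z(P_2)$. The graphs $P_1^{(2)}$ and $P_2^{(2)}$
cross $4y$ times, and the walks use each of their edges once. By
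\eqref{zonogon}, (F8) and Lemma \ref{plane},
\begin{align*}
4y&\geq\sum_{i,j}|\det(a_i,b_j)|\\
&=\area(Z_1+Z_2)-\area(Z_1)-\area(Z_2)\\
&\geq2\sqrt{\area(Z_1)\,\area(Z_2)}\\
&\geq4\min\{\crn(P_1),\crn(P_2)\}.\qedhere
\end{align*}
\end{proof}

Now take an optimal drawing of $G_1\sqcup G_2$ on $\T$. Let $D_1,D_2$ be
the drawings of the two graphs, and let $y$ be the number of crossings
between them. By Lemma \ref{mutual} and symmetry, we may assume that
$\crn(P(D_2))\leq y$. A plane drawing of $P(D_2)$ yields a plane drawing
of $G_2$ with at most one further crossing for each of the $\nu(D_2)$
added vertices. Hence
$$\crn_\T(G_1)+\crn(G_2)\leq\nu(D_1)+\nu(D_2)+y
=\crn_\T(G_1\sqcup G_2).$$
Conversely, we can draw either graph optimally on $\T$ and put an
optimal plane drawing of the other in an empty disc. This proves Theorem
\ref{torus}. \qed

\section{Concluding remarks}

The order of magnitude in Theorem \ref{main}(ii) cannot be raised for
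graphs with $O(\gamma)$ edges. Shahrokhi, Sz\'ekely, S\'ykora and
Vr\v{t}o \cite{SSSV} showed that a graph with $m$ edges can be drawn
with $O(m^2\log^2g/g)$ crossings on the orientable or nonorientable
surface of genus $g\geq2$. Giving about half of the handles or crosscaps
to each copy of $G$ thus yields a drawing with $O(\gamma\log^2\gamma)$
crossings. For our graphs, therefore, the crossing number is
$\Theta(\gamma)$, while the best drawing that keeps the copies apart has
$\Theta(\gamma\log^2\gamma)$ crossings. We do not know whether larger
graphs can give a ratio of higher order than $\log^2\gamma$.

Theorem \ref{torus} gives one optimal drawing in which the two graphs
are disjoint, as the problem asks. We have not shown that every optimal
drawing on the torus has this property.

We have made no attempt to optimize $\gamma_0$, and the proof gives a
very large value. Only finitely many surfaces remain undecided. The
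table lists the present answers.

\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Surface & Answer & Source\\ \hline
sphere & yes & immediate\\
projective plane & yes & \cite{DMS}\\
Klein bottle & yes & \cite{BGGP}\\
torus & yes & Theorem \ref{torus}\\
Euler genus $3\leq\gamma<\gamma_0$ & open & \\
Euler genus $\gamma\geq\gamma_0$ & no & Theorem \ref{main}\\ \hline
\end{tabular}
\end{center}

\end{document}
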